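\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{{\bm\varepsilon}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Concentration of sign-changing energy maximizers]{A short proof of concentration for energy-maximizing plane Euler flows with sign-changing vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wang and Zuo on maximizers of the kinetic energy over rearrangement classes of concentrated, sign-changing functions in a bounded plane domain. The theorem says that the diameter of each vortex core is at most a constant times the square root of its area, and that the two cores approach a global minimum point of the Kirchhoff--Routh function. Our proof rests on the mean value inequality and on the triangle inequality for a logarithmic metric. It needs no Lagrange multiplier, Sobolev inequality or rearrangement inequality. We also prove their theorem on the limiting profile directly, in a stronger form.
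\end{abstract}

\maketitle

\section{Introduction}

Let an ideal fluid fill a smooth, bounded, simply connected domain $D\subset\mathbb R^2$ with impermeable boundary. Its vorticity $\omega$ obeys the Euler equation
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\mathcal G\omega\cdot\nabla\omega=0,
\end{equation}
where $\mathcal G$ inverts $-\Delta$ under the zero Dirichlet condition and $\nabla^\perp=(\partial_2,-\partial_1)$. Small, well separated blobs of vorticity move approximately as point vortices, whose Hamiltonian is the Kirchhoff--Routh function. The \emph{steady desingularization problem} asks for steady solutions of \eqref{euler} that concentrate at a critical point of this function.

Turkington \cite{T} treated a single vortex by maximizing the kinetic energy. Elcrat and Miller \cite{EM} used Burton's theory of rearrangements \cite{B1} to obtain several vortices with general profiles, under a constraint that keeps the supports near an isolated local minimum point of the Kirchhoff--Routh function. For two vortices of opposite signs, Wang and Zuo \cite{WZ} showed that neither the constraint nor an isolated minimum is needed: the global maximizers concentrate by themselves. See Dekeyser \cite{De} for a related problem for the lake equation.

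The main difficulty is to confine the \emph{whole} of each core, and not just most of its circulation. In Turkington's method a core is written as $\{\mathcal G\zeta>\mu\}$, and the multiplier $\mu$ is estimated through the Dirichlet integral of $(\mathcal G\zeta-\mu)^+$. When $\zeta$ changes sign, it is not known beforehand that this truncation vanishes on $\partial D$. The proof in \cite{WZ} therefore goes through
\begin{itemize}
\item[(i)] a Sobolev-type estimate for functions with small support (Lemma 3.1 there);
\item[(ii)] a rough bound for the multipliers, obtained by a contradiction argument that contains a complete diameter estimate (Lemmas 4.2 and 4.3);
\item[(iii)] a sharp bound for the multipliers and a second diameter estimate (Propositions 4.4 and 4.5).
\end{itemize}
Estimates of the truncated stream function also underlie later work on related problems, such as that of Cao, Li and Wang \cite{CLW} on the sphere and of Jeong, Qin and Woo \cite{JQW} on vortex streets. The recent energy argument of Cao and Wang \cite{CW} applies to time-dependent pairs of opposite signs, but it localizes most of the circulation and not the support.

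This paper replaces (i)--(iii) by one averaging step. Up to a bounded error, the stream function is a constant minus a nonnegative function $P$. An energy comparison gives one point where $P$ is bounded. By the mean value inequality, $P$ then has bounded mean on the disc around that point whose area is four times that of the core. So $P$ is bounded at some point \emph{outside} the core. The stream function is at least as large on the core as it is at that point, so $P$ is bounded on the whole core. A triangle inequality turns this into the diameter bound. The vortex of the other sign needs no separate treatment, since its contribution to $P$ is nonnegative and superharmonic. The limiting location is then found by translating the two cores.

Several ingredients are borrowed. The comparison with radial test functions, and the principle that a large stream function forces a small diameter, are Turkington's \cite{T}. The monotone relation between vorticity and stream function is Burton's \cite{B1}, and comparing areas to locate a cut-off level is a familiar device in rearrangement problems; cf.\ \cite{B2}. The splitting \eqref{split} of the energy and the comparison in Section 5 are as in \cite{WZ}. For the limiting profile, \cite{WZ} invokes a compactness lemma of Burchard and Guo \cite{BG}. We use instead Yan and Yao's idea \cite{YY} of splitting a quadratic term off the kernel, with a second moment estimate of the kind found in \cite{MP,SV,Le}. Our contribution is the averaging argument of Sections 4.1 and 4.2, which we have not seen elsewhere.

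Section 2 states the results and Section 3 contains the auxiliary lemmas. The main theorem, Theorem \ref{thm1}, is proved in Section 4, and Theorem \ref{thm2} in Section 5.

\section{Main results}

We write $|A|$ for the area of $A$ and extend functions on $D$ by zero. The symmetric-decreasing rearrangement of $u\ge0$ about the origin is denoted by $u^*$. Let
\[
G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y)
\]
be the Dirichlet Green function of $D$, and set
\[
\mathcal Gv(x)=\int_DG(x,y)v(y)\,dy,\qquad E(v)=\frac12\int_Dv\,\mathcal Gv\,dx.
\]
Fix $1<p<\infty$, $p'=p/(p-1)$ and $\kappa_1>0>\kappa_2$. For distinct $a_1,a_2\in D$, the Kirchhoff--Routh function is
\[
W(a_1,a_2)=-\kappa_1\kappa_2G(a_1,a_2)+\frac12\kappa_1^2h(a_1,a_1)+\frac12\kappa_2^2h(a_2,a_2).
\]

A \emph{rearrangement class} consists of all functions on $D$ with the same distribution function as a given one. The following known result explains the interest of energy maximizers. It is not used in our proofs.

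\begin{theorem}[\cite{B1,B3,W}; see {\cite[Theorem 2.1]{WZ}}]
The maximum of $E$ over a rearrangement class in $L^p(D)$ is attained. The set of maximizers is Lyapunov stable in the $L^p$ norm with respect to smooth solutions of \eqref{euler}. If $p\ge4/3$, each maximizer is a steady weak solution.
\end{theorem}

For $\beps=(\eps_1,\eps_2)$ with small positive entries, let $\mathcal R_\beps\subset L^p(D)$ be a rearrangement class. For $v\in\mathcal R_\beps$ we always write
\[
v_1=v^+,\qquad v_2=v^-,\qquad m_i=\int_Dv_i\,dx.
\]
Thus $v=v_1-v_2$, and $m_i$ depends only on $\beps$. We assume, for $i=1,2$, that
\begin{equation}\label{area}
|\{v_i>0\}|=\pi\eps_i^2
\end{equation}
and that
\begin{itemize}
\item[(H1)] $m_i\to|\kappa_i|$ as $|\beps|\to0$;
\item[(H2)] $\limsup_{|\beps|\to0}\eps_i^{2/p'}\|v_i\|_{L^p}<\infty$.
\end{itemize}
No relation between $\eps_1$ and $\eps_2$ is imposed.

Let $\mathcal M_\beps$ be the set of maximizers of $E$ over $\mathcal R_\beps$. The \emph{vortex cores} of $\zeta\in\mathcal M_\beps$ and their centers are
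\[
V_i(\zeta)=\{x\in D\mid\zeta_i(x)>0\},\qquad X_i(\zeta)=\frac1{m_i}\int_Dx\,\zeta_i(x)\,dx.
\]
Since $\zeta$ is defined only almost everywhere, we include in $V_i(\zeta)$ only Lebesgue points of $\zeta$. The main result is Theorem 2.2 of \cite{WZ}.

\begin{theorem}\label{thm1}
Assume \eqref{area}, {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] {\rm(Size)} There is $C>0$ such that, for all sufficiently small $|\beps|$,
\[
\diam V_i(\zeta)\le C\eps_i\qquad\text{for all }\zeta\in\mathcal M_\beps,\ i=1,2.
\]
\item[(ii)] {\rm(Location)} Let $\zeta_\beps\in\mathcal M_\beps$, and suppose that $X_i(\zeta_\beps)\to\bar x_i\in\overline D$, $i=1,2$, along a sequence $|\beps|\to0$. Then $\bar x_1$ and $\bar x_2$ are distinct points of $D$, and $W$ attains its global minimum at $(\bar x_1,\bar x_2)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
Remark 2.3 of \cite{WZ} raises the question of weakening or removing (H2). Our proof shows that in Theorem \ref{thm1} it can be weakened to
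\begin{equation}\label{llogl}
\limsup_{|\beps|\to0}\int_Dv_i\ln^+(\eps_i^2v_i)\,dx<\infty,\qquad i=1,2;
\end{equation}
see Remark \ref{rem2}. We do not address its removal.
\end{remark}

To describe the shape of the vortices, choose $\zeta_\beps\in\mathcal M_\beps$ and put
\[
\xi_{\beps,i}(x)=\eps_i^2\,(\zeta_\beps)_i\bigl(\eps_ix+X_i(\zeta_\beps)\bigr),\qquad\varrho_{\beps,i}=\xi_{\beps,i}^*.
\]
Then $\varrho_{\beps,i}(x)=\eps_i^2v_i^*(\eps_ix)$ for every $v\in\mathcal R_\beps$, so $\varrho_{\beps,i}$ is determined by the class.

\begin{theorem}\label{thm2}
Assume \eqref{area}, {\rm(H1)} and {\rm(H2)}, and let $i\in\{1,2\}$. Then
\begin{equation}\label{L1}
\|\xi_{\beps,i}-\varrho_{\beps,i}\|_{L^1(\mathbb R^2)}\to0\qquad\text{as }|\beps|\to0.
\end{equation}
Moreover, along any sequence $|\beps|\to0$:
\begin{itemize}
\item[(i)] if $\varrho_{\beps,i}\rightharpoonup\varrho_i$ weakly in $L^p(\mathbb R^2)$, then $\xi_{\beps,i}\rightharpoonup\varrho_i$ weakly in $L^p(\mathbb R^2)$;
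\item[(ii)] if $\varrho_{\beps,i}\to\varrho_i$ in $L^p(\mathbb R^2)$, then $\xi_{\beps,i}\to\varrho_i$ in $L^p(\mathbb R^2)$.
\end{itemize}
\end{theorem}

Items (i) and (ii) are Theorem 2.4 of \cite{WZ}. We have corrected evident misprints in the arXiv version of that paper. In particular, its two statements have $\mathcal R_\beps$ in places where, as its proofs show, $\mathcal M_\beps$ is meant.

\section{Preliminaries}

Replacing $D$, $v$, $\beps$ by $\lambda D$, $\lambda^{-2}v(\cdot/\lambda)$, $\lambda\beps$ preserves $E$, the hypotheses and the rescaled profiles, and changes $W$ by an additive constant. So we assume from now on that $\diam D\le1$.

We use the following classical facts. The function $G$ is symmetric, positive, and superharmonic in each variable. The function $h$ is symmetric and smooth in $D\times D$, and $h(x,\cdot)$ is harmonic with boundary values $-\frac1{2\pi}\ln|x-\cdot|\ge0$. In particular,
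\[
h\ge0\quad\text{in }D\times D.
\]
For $v\in L^p(D)$, the function $\mathcal Gv$ is continuous and $E(v)=\frac12\int_D|\nabla\mathcal Gv|^2\,dx\ge0$.

Theorem \ref{thm1} requires only the next two lemmas. Both are well known, and we include their proofs.

\begin{lemma}\label{bdry}
For every $A>0$ there is $\delta>0$ such that $h(x,y)>A$ whenever $x,y\in D$, $\dist(x,\partial D)<\delta$ and $|x-y|<\delta$.
\end{lemma}

\begin{proof}
Since $\partial D$ is compact, it suffices to show that $h(x,y)\to\infty$ as $x,y\to b\in\partial D$. Given $\eta>0$, let $u\in C(\overline D)$ be harmonic with boundary values $-\frac1{2\pi}\ln(|\cdot-b|+\eta)$. If $|x-b|<\eta$, then $h(x,\cdot)\ge u$ on $\partial D$, hence in $D$. Thus $\liminf_{x,y\to b}h(x,y)\ge u(b)=-\frac1{2\pi}\ln\eta$. Now let $\eta\to0$.
\end{proof}

\begin{lemma}[cf.\ \cite{B1}]\label{mono}
Let $x,z\in D$ be Lebesgue points of $\zeta\in\mathcal M_\beps$. If $\zeta(x)>\zeta(z)$, then $\mathcal G\zeta(x)\ge\mathcal G\zeta(z)$.
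\end{lemma}

\begin{proof}
For small $r$, let $v\in\mathcal R_\beps$ be obtained from $\zeta$ by exchanging its values on $B_r(x)$ and $B_r(z)$ by translation. Then
\begin{align*}
0&\le E(\zeta)-E(v)+E(v-\zeta)=\int_D(\zeta-v)\,\mathcal G\zeta\,dy\\
&=\int_{B_r(0)}\bigl(\zeta(x+y)-\zeta(z+y)\bigr)\bigl(\mathcal G\zeta(x+y)-\mathcal G\zeta(z+y)\bigr)\,dy.
\end{align*}
Divide by $\pi r^2$ and let $r\to0$.
\end{proof}

For compactly supported $u\in L^p(\mathbb R^2)$, set
\[
I(u)=\frac1{4\pi}\iint\ln\frac1{|x-y|}\,u(x)u(y)\,dx\,dy.
\]
The remaining two lemmas are used only for Theorem \ref{thm2}. The first is a case of Riesz's inequality, and the proof of the second follows the approach of \cite{YY}.

\begin{lemma}[{\cite[Theorem 3.7]{LL}}]\label{riesz}
If $0\le u\in L^1(\mathbb R^2)$ and $k:(0,\infty)\to[0,\infty)$ is nonincreasing, then
\[
\iint k(|x-y|)u(x)u(y)\,dx\,dy\le\iint k(|x-y|)u^*(x)u^*(y)\,dx\,dy.
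\]
\end{lemma}

\begin{lemma}\label{stab}
Let $0\le u\in L^p(\mathbb R^2)$ vanish outside $B_R(0)$, with $\int u\,dx=m>0$ and $\int xu\,dx=0$. Then $I(u^*)\ge I(u)$, and for every $T>0$,
\[
\|u-u^*\|_{L^1}\le8\pi R\Bigl(\frac Tm\bigl(I(u^*)-I(u)\bigr)\Bigr)^{1/2}+2T^{1-p}\|u\|_{L^p}^p.
\]
\end{lemma}

\begin{proof}
The function $k(r)=-\ln r+r^2/(8R^2)$ decreases on $(0,2R]$. Apply Lemma \ref{riesz} to $(k-k(2R))\bm1_{(0,2R]}$. Both $u$ and $u^*$ vanish outside $B_R(0)$ and have mass $m$. Also $\iint|x-y|^2u(x)u(y)\,dx\,dy=2m\int|x|^2u\,dx$, and likewise for $u^*$. We obtain
\begin{equation}\label{mom1}
\int|x|^2(u-u^*)\,dx\le\frac{16\pi R^2}{m}\bigl(I(u^*)-I(u)\bigr).
\end{equation}
For $t>0$, let $S_t$ be the symmetric difference of $\{u>t\}$ and the disc $\{u^*>t\}$, and let $r_t$ be the radius of this disc. The two sets have equal area, and the set where $\bigl||x|^2-r_t^2\bigr|\le\eta$ has area at most $2\pi\eta$. Using the layer cake formula twice, we get
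\begin{equation}\label{mom2}
\begin{split}
\int|x|^2(u-u^*)\,dx&=\int_0^\infty\!\!\int_{S_t}\bigl||x|^2-r_t^2\bigr|\,dx\,dt\\
&\ge\int_0^\infty\!\!\int_0^\infty(|S_t|-2\pi\eta)^+\,d\eta\,dt=\frac1{4\pi}\int_0^\infty|S_t|^2\,dt.
\end{split}
\end{equation}
In particular $I(u^*)\ge I(u)$. Finally, $\|u-u^*\|_{L^1}=\int_0^\infty|S_t|\,dt$. On $(0,T)$ we use the Cauchy--Schwarz inequality with \eqref{mom1} and \eqref{mom2}. The integral over $(T,\infty)$ is at most $2\int(u-T)^+dx\le2T^{1-p}\|u\|_{L^p}^p$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Throughout, $|\beps|$ is small, so that $|\kappa_i|/2\le m_i\le2|\kappa_i|$. The constants $C$ and $\delta$, and the bounds implied by $O(1)$, do not depend on $\beps$, on the element of $\mathcal R_\beps$, or on the point of $D$ under consideration.

\subsection{Basic energy estimate}

For $i=1,2$, let
\[
L_i=\frac1{2\pi}\ln\frac1{\eps_i},\qquad d_i(x,y)=\frac1{2\pi}\ln\Bigl(1+\frac{|x-y|}{\eps_i}\Bigr).
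\]
Each $d_i$ is a metric, because $1+s+t\le(1+s)(1+t)$ for $s,t\ge0$. We have the identity
\begin{equation}\label{green}
G(x,y)=L_i-d_i(x,y)-h(x,y)+\frac1{2\pi}\ln\Bigl(1+\frac{\eps_i}{|x-y|}\Bigr).
\end{equation}
The last term has a bounded effect. Indeed, for $v\in\mathcal R_\beps$, the bound $\ln(1+t)\le\ln2+\ln^+t$, H\"older's inequality and (H2) give
\begin{equation}\label{holder}
0\le\int_D\ln\Bigl(1+\frac{\eps_i}{|x-y|}\Bigr)v_i(y)\,dy\le m_i\ln2+\eps_i^{2/p'}\bigl\|\ln|\cdot|\bigr\|_{L^{p'}(B_1(0))}\|v_i\|_{L^p}\le C.
\end{equation}
For $\{i,j\}=\{1,2\}$ and $x\in D$, define
\begin{equation}\label{defP}
P_i^v(x)=\int_Dd_i(x,y)v_i(y)\,dy+\int_Dh(x,y)v_i(y)\,dy+\mathcal Gv_j(x).
\end{equation}
\emph{All three terms are nonnegative, and the last two are superharmonic in $D$.} By \eqref{green} and \eqref{holder},
\begin{equation}\label{stream}
\mathcal Gv=m_1L_1-P_1^v+O(1),\qquad-\mathcal Gv=m_2L_2-P_2^v+O(1)\qquad\text{in }D.
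\end{equation}

\begin{proposition}\label{point}
There are $C,\delta>0$ such that, for each $\zeta\in\mathcal M_\beps$ and $i=1,2$, some point $q_i\in D$ satisfies
\[
P_i^\zeta(q_i)\le C,\qquad\dist(q_i,\partial D)\ge\delta.
\]
\end{proposition}

\begin{proof}
Integrating the two formulas in \eqref{stream} against $v_1$ and $v_2$ and adding, we find
\begin{equation}\label{energy}
2E(v)=\sum_{i=1}^2m_i^2L_i-\sum_{i=1}^2\int_Dv_iP_i^v\,dx+O(1)\qquad\text{for all }v\in\mathcal R_\beps.
\end{equation}
Fix distinct $a_1,a_2\in D$ and take $v=\zeta_1^*(\cdot-a_1)-\zeta_2^*(\cdot-a_2)$. By \eqref{area}, the two pieces vanish outside $B_{\eps_1}(a_1)$ and $B_{\eps_2}(a_2)$, so $v\in\mathcal R_\beps$ for small $|\beps|$. We have $P_i^v\le C$ on $B_{\eps_i}(a_i)$, since this disc has $d_i$-diameter $\frac{\ln3}{2\pi}$, $h$ is bounded near $(a_i,a_i)$, and $G$ is bounded near $(a_1,a_2)$. Hence $E(\zeta)\ge E(v)$ and \eqref{energy} yield
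\[
\sum_{i=1}^2\int_D\zeta_iP_i^\zeta\,dx\le C.
\]
Both summands are nonnegative and $m_i\ge|\kappa_i|/2$, so $P_i^\zeta(q_i)\le C$ for some $q_i\in D$.

In the same way, \eqref{defP} now gives a point $y_i\in D$ with $d_i(q_i,y_i)+h(q_i,y_i)\le C$. Thus $|q_i-y_i|\le C\eps_i$ and $h(q_i,y_i)\le C$. For small $|\beps|$, Lemma \ref{bdry} shows that $\dist(q_i,\partial D)\ge\delta$.
\end{proof}

\subsection{Size of vortex cores}

The next proposition proves Theorem \ref{thm1}(i).

\begin{proposition}\label{size}
With $\zeta$ and $q_i$ as above, $V_i(\zeta)\subset B_{C\eps_i}(q_i)$ for $i=1,2$.
\end{proposition}

\begin{proof}
We take $i=1$; for $i=2$, replace $\zeta$ by $-\zeta$. Write $P=P_1^\zeta$ and $B=B_{2\eps_1}(q_1)$. By Proposition \ref{point}, $\overline B\subset D$ for small $|\beps|$. Apply the triangle inequality for $d_1$ to the first term of \eqref{defP}, and the mean value inequality to the other two. This gives
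\[
\frac1{|B|}\int_BP\,dx\le P(q_1)+\frac{\ln3}{2\pi}\,m_1\le C.
\]
By \eqref{area}, the core $V_1(\zeta)$ covers at most a quarter of $B$. Since $P\ge0$, there is a Lebesgue point $z\in B$ of $\zeta$ with
\[
\zeta(z)\le0,\qquad P(z)\le C.
\]
Now let $x\in V_1(\zeta)$. Lemma \ref{mono} gives $\mathcal G\zeta(x)\ge\mathcal G\zeta(z)$, so \eqref{stream} gives $P(x)\le P(z)+O(1)\le C$. By the triangle inequality again,
\[
m_1d_1(x,q_1)\le\int_D\bigl(d_1(x,y)+d_1(q_1,y)\bigr)\zeta_1(y)\,dy\le P(x)+P(q_1)\le C.
\]
Therefore $|x-q_1|<C\eps_1$.
\end{proof}

\subsection{Limiting location of vortex cores}

For $v\in\mathcal R_\beps$ we have
\begin{equation}\label{split}
E(v)=I(v_1)+I(v_2)-J(v),
\end{equation}
where
\[
J(v)=\iint G(x,y)v_1(x)v_2(y)\,dx\,dy+\frac12\sum_{i=1}^2\iint h(x,y)v_i(x)v_i(y)\,dx\,dy.
\]
Suppose that the supports of $v_1$ and $v_2$ shrink to points $a_1,a_2\in D$ as $|\beps|\to0$. Then (H1) and the continuity of $h$ imply
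\begin{equation}\label{limJ}
J(v)\to W(a_1,a_2)\quad\text{if }a_1\ne a_2,\qquad J(v)\to+\infty\quad\text{if }a_1=a_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Write $\zeta=\zeta_\beps$. By Proposition \ref{size}, the disc $B_{C\eps_i}(q_i)$ contains $V_i(\zeta)$, and hence $X_i(\zeta)$. So the support of $\zeta_i$ shrinks to $\bar x_i$, and $\bar x_i\in D$ by Proposition \ref{point}.

Given distinct $a_1,a_2\in D$, translate the cores to these points by setting $v_i=\zeta_i(\cdot+\bar x_i-a_i)$. Far enough along the sequence, the two supports are disjoint and lie in $D$, so $v=v_1-v_2\in\mathcal R_\beps$. Since $I$ is translation invariant, $E(\zeta)\ge E(v)$ becomes
\[
J(\zeta)\le J(v).
\]
By \eqref{limJ}, the right side tends to $W(a_1,a_2)$. Applying \eqref{limJ} to the left side, we conclude that $\bar x_1\ne\bar x_2$ and $W(\bar x_1,\bar x_2)\le W(a_1,a_2)$.
\end{proof}

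\begin{remark}\label{rem2}
Hypothesis (H2) was used only in \eqref{holder}. For $s,t\ge0$ we have $s\ln^+t\le s\ln^+s+t$. Taking $s=\eps_i^2v_i(y)$ and $t=\eps_i/|x-y|$, and integrating over $B_{\eps_i}(x)$, we get
\[
\int_Dv_i(y)\ln^+\frac{\eps_i}{|x-y|}\,dy\le\int_Dv_i\ln^+(\eps_i^2v_i)\,dy+2\pi.
\]
So the integral in \eqref{holder} is also bounded under \eqref{llogl}, which justifies Remark \ref{rem}.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

Write $\zeta=\zeta_\beps$. Since $\overline D$ is compact, it suffices to prove \eqref{L1} along sequences for which both centers converge, say $X_i(\zeta)\to\bar x_i$. By Theorem \ref{thm1}, the function
\[
v=\zeta_1^*(\cdot-\bar x_1)-\zeta_2^*(\cdot-\bar x_2)
\]
belongs to $\mathcal R_\beps$ for small $|\beps|$. By \eqref{limJ}, both $J(v)$ and $J(\zeta)$ tend to $W(\bar x_1,\bar x_2)$. A change of variables gives
\[
I(\zeta_i)=I(\xi_{\beps,i})+\tfrac12m_i^2L_i,\qquad I(v_i)=I(\varrho_{\beps,i})+\tfrac12m_i^2L_i.
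\]
Thus $E(v)\le E(\zeta)$ and \eqref{split} imply
\begin{equation}\label{deficit}
\sum_{i=1}^2\bigl(I(\varrho_{\beps,i})-I(\xi_{\beps,i})\bigr)\le J(v)-J(\zeta)\to0.
\end{equation}

The functions $\xi_{\beps,i}$ have mass $m_i$ and center $0$. They vanish outside a fixed disc by Theorem \ref{thm1}(i), and they are bounded in $L^p$ by (H2). So Lemma \ref{stab} applies. It shows first that both summands in \eqref{deficit} are nonnegative, so that each tends to $0$. It then gives
\[
\limsup\|\xi_{\beps,i}-\varrho_{\beps,i}\|_{L^1}\le CT^{1-p}\qquad\text{for every }T>0.
\]
Letting $T\to\infty$ proves \eqref{L1}.

The difference $\xi_{\beps,i}-\varrho_{\beps,i}$ is bounded in $L^p$ and tends to $0$ in $L^1$, so it tends to $0$ weakly in $L^p$. This proves (i). Under the hypothesis of (ii), we have in addition $\|\xi_{\beps,i}\|_{L^p}=\|\varrho_{\beps,i}\|_{L^p}\to\|\varrho_i\|_{L^p}$. In $L^p$ with $1<p<\infty$, weak convergence and convergence of norms imply strong convergence. This proves (ii). \qed

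\begin{thebibliography}{99}

\bibitem{BG} A. Burchard and Y. Guo, Compactness via symmetrization, \emph{J. Funct. Anal.} 214 (2004), 40--73.

\bibitem{B1} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, \emph{Math. Ann.} 276 (1987), 225--253.

\bibitem{B2} G. R. Burton, Steady symmetric vortex pairs and rearrangements, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 269--290.

\bibitem{B3} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

\bibitem{CLW} D. Cao, S. Li and G. Wang, Desingularization of vortices for the incompressible Euler equation on a sphere, arXiv:2411.07645.

\bibitem{CW} D. Cao and G. Wang, Global persistence of nearly radial concentrated vortices in a bounded domain, arXiv:2609.00645.

\bibitem{De} J. Dekeyser, Desingularization of a steady vortex pair in the lake equation, arXiv:1711.06497.

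\bibitem{EM} A. R. Elcrat and K. G. Miller, Rearrangements in steady multiple vortex flows, \emph{Comm. Partial Differential Equations} 20 (1995), 1481--1490.

\bibitem{JQW} I.-J. Jeong, G. Qin and K. Woo, A variational theory for von K\'arm\'an vortex streets, arXiv:2611.26051.

\bibitem{Le} M. Lemou, Extended rearrangement inequalities and applications to some quantitative stability results, arXiv:1509.08287.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Some considerations on the nonlinear stability of stationary planar Euler flows, \emph{Comm. Math. Phys.} 100 (1985), 343--354.

\bibitem{SV} T. C. Sideris and L. Vega, Stability in $L^1$ of circular vortex patches, \emph{Proc. Amer. Math. Soc.} 137 (2009), 4199--4202.

\bibitem{T} B. Turkington, On steady vortex flow in two dimensions, I, II, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

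\bibitem{W} G. Wang, Stability of two-dimensional steady Euler flows with concentrated vorticity, arXiv:2111.09476.

\bibitem{WZ} G. Wang and B. Zuo, Stable plane Euler flows with concentrated and sign-changing vorticity, arXiv:2301.07239.

\bibitem{YY} X. Yan and Y. Yao, Sharp stability for the interaction energy, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 603--629; arXiv:2008.07502.

\end{thebibliography}

\end{document}
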